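\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cond}{\,|\,}

\title{Information Subadditivity for Phase Synchronisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniformly distributed phases are placed at the vertices of an arbitrary finite graph, and
their differences are observed along the edges in Gaussian noise. The information that
a set of phases provides about another phase is shown to be bounded in terms of a sum
over walks, in which each edge is weighted by its signal-to-noise ratio. This answers,
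for the circle group, a question of Abbe and Boix-Adser\`a on subadditivity for
group-valued labels. The bound becomes an equality in the limit of weak edges, where the
information-percolation method loses a factor of two on every edge. It is obtained by
applying H\"ormander's $\bar\partial$-estimate with a weight containing the reciprocal
of the likelihood ratio. Consequences include a determinant bound for the mutual
information, and the asymptotic value $1/(2d)$ of the synchronisation threshold on $\Z^d$.
The corresponding threshold is also found for the random phase XY model on the Nishimori
line.
\end{abstract}

\section{Introduction} \label{se:intro}

Let $(\theta_u,\,u\in V)$ be independent ``phases'', uniformly distributed on the circle
$\T:=\R/2\pi\Z$ and indexed by the vertices of a finite simple graph. For each edge
$uv$, let
\begin{equation}
Y_{uv}=\sqrt{t_{uv}}\,e^{i(\theta_u-\theta_v)}+\zeta_{uv}, \qquad Y_{vu}=\bar Y_{uv},
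\label{eq:obs}
\end{equation}
where $t_{uv}=t_{vu}\ge0$ is a signal-to-noise ratio. The noise variables of different
edges are independent of each other and of $\theta$, and have the standard complex
Gaussian density $\pi^{-1}\exp(-|z|^2)$. We set $t_{uv}=0$ if $uv$ is not an edge, and
denote the matrix $(t_{uv})$ by $T$. The problem of {\em phase synchronisation} is to
estimate the differences $\theta_u-\theta_v$ from $Y$ \cite{sing,jmrt,ammss}. A basic
measure of the extent to which this can be done is
\begin{equation}
J(u,v):=\E\left|\E\big(e^{i(\theta_u-\theta_v)}\cond Y\big)\right|^2; \label{eq:Juv}
\end{equation}
the minimum mean-square error for $e^{i(\theta_u-\theta_v)}$ is $1-J(u,v)$.

The analogous problem with labels in $\{-1,1\}$ is comparatively well understood. Evans,
Kenyon, Peres and Schulman \cite{ekps} showed that information is {\em subadditive} over
the branches of a tree, and asked for an extension to graphs with cycles. This was
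provided by the {\em information-percolation} bounds of Abbe and Boix-Adser\`a \cite{ab1}
and of Polyanskiy and Wu \cite{powu}. If the edge channels are symmetric, the binary
version of $J(u,v)$ is at most the probability that $u$ and $v$ are connected in a bond
percolation whose edge probabilities are the $\chi^2$-informations of the channels. It is
therefore at most a sum over paths. This one inequality gives the exact impossibility
threshold for trees, for the censored block model and for the binary spiked Wigner model.

In \cite{ab2}, Abbe and Boix-Adser\`a show by an example on $\Z/4\Z$ that this sum over
paths does not carry over directly to larger alphabets, and pose the problem of finding a
form of subadditivity for labels that are uniform over a group. The bound of \cite{powu}
does apply to any alphabet, but it opens an edge with probability equal to the contraction
coefficient of its channel, maximised over all input distributions. For (\ref{eq:obs}), a
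pair of antipodal inputs shows that this coefficient is at least $(2+o(1))t_{uv}$ as
$t_{uv}\to0$, whereas $J(u,v)=(1+o(1))t_{uv}$ for a single edge. A factor of two is thus
lost on every edge. On the complete graph the correct threshold was found by Perry, Wein,
Bandeira and Moitra \cite{pwbm} from the second moment of the likelihood ratio. That
moment grows exponentially with the volume on a graph such as a lattice, and so does not
give decay of correlations there.

We prove here that, on every graph and for all signal-to-noise ratios,
\begin{equation}
J(u,v)\le\sum_{x\in V}t_{ux}\,J(x,v)\quad\text{for }u\ne v. \label{eq:simon}
\end{equation}
It follows that $J(u,v)\le(I-T)^{-1}_{uv}$ whenever the spectral radius of $T$ is less
than one. There are corresponding bounds for the $\chi^2$ and Shannon informations
between one phase and any set of phases. We also show that the bound is asymptotically
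attained on {\em every} sequence of graphs whose edges become individually weak and whose
row sums stay below a constant less than one.

Inequality (\ref{eq:simon}) has the form of the mean-field bound of Aizenman and Simon
\cite{aisi} for ferromagnets. The posterior distribution of $\theta$ is frustrated,
however, and their proof is not available. Instead we write $J$ as a squared norm with
respect to the Gaussian measure {\em divided} by the likelihood ratio. This weight is
more log-concave than the Gaussian, however frustrated the posterior may be, and complex
differentiation in $Y_{ux}$ replaces $\theta_u$ by $\theta_x$ in (\ref{eq:Juv}).

The result settles the problem of \cite{ab2} for the circle with Gaussian observations,
and with other noise laws that can be compared with them. It does not treat general
groups. Nor does it decide the two conjectures on binary labels that are also stated in
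\cite{ab2}.

Section \ref{se:horm} recalls H\"ormander's estimate and derives from it a Poincar\'e
inequality for equivariant functions. Section \ref{se:torus} proves a general form of
(\ref{eq:simon}) for signals on a torus, and extends it to other noise laws. The bounds
on graphs, and their sharpness, are the subject of section \ref{se:graph}. Section
\ref{se:examples} treats three examples, and section \ref{se:concl} discusses what remains
open.

\section{H\"ormander's Estimate} \label{se:horm}

For $y\in\C^K$, let $\partial_j=\partial/\partial y_j$ and
$\bar\partial_j=\partial/\partial\bar y_j$ be the usual complex derivatives. If
$\varphi:\C^K\to\R$ is smooth, we write $\|\cdot\|_\varphi$ for the norm of
$L^2_\varphi:=L^2(\C^K,e^{-\varphi}dy)$. The holomorphic elements of $L^2_\varphi$ form a
closed subspace, $A_\varphi$. We use the following theorem \cite{horm}. (See also
Chapter VIII of \cite{dema} for the version with this constant.) Suppose that
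\begin{equation}
\sum_{j,k}(\partial_j\bar\partial_k\varphi)(y)\,z_j\bar z_k\ge|z|^2
\quad\text{for all }y,z\in\C^K, \label{eq:levi}
\end{equation}
and that $g_1,\ldots,g_K\in L^2_\varphi$ satisfy
$\bar\partial_jg_k=\bar\partial_kg_j$ for all $j,k$. Then there is an $h\in L^2_\varphi$
such that, with derivatives taken in the sense of distributions,
\begin{equation}
\bar\partial_jh=g_j\ \text{ for all }j,\quad\text{and}\quad
\|h\|_\varphi^2\le\sum_j\|g_j\|_\varphi^2. \label{eq:horm}
\end{equation}

This is a complex counterpart of the variance inequality of Brascamp and Lieb \cite{brli}.
It involves only half of the derivatives, but controls a function only up to an element
of $A_\varphi$. The use of a rotational symmetry to identify that element goes back to
Berndtsson \cite{bern} and Cordero-Erausquin \cite{cord}, in work on Pr\'ekopa's theorem.
We need the following variant.

\begin{lemma} \label{le:poin}
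Let $a,b_1,\ldots,b_K>0$, and let $R_sy:=(e^{ib_1s}y_1,\ldots,e^{ib_Ks}y_K)$. Suppose
that $\varphi$ satisfies (\ref{eq:levi}), that $N\in L^2_\varphi$ is smooth, and that
$\varphi\circ R_s=\varphi$ and $N\circ R_s=e^{ias}N$ for all $s\in\R$. Then
\[
\|N\|_\varphi^2\le\sum_j\|\partial_jN\|_\varphi^2.
\]
\end{lemma}

\begin{proof}
Composition with $R_s$ is a unitary operator on $L^2_\varphi$ that maps $A_\varphi$ onto
itself, and so it commutes with the orthogonal projection onto $A_\varphi$. The
projection $p$ of $\bar N$ is therefore an entire function with $p\circ R_s=e^{-ias}p$.
A monomial $\prod_jy_j^{k_j}$ can occur in its Taylor series only if $\sum_jk_jb_j=-a$,
which is impossible. So $\bar N$ is orthogonal to $A_\varphi$.

We may assume that the right-hand side of the inequality is finite. Let $h$ be as in
(\ref{eq:horm}), with $g_j=\bar\partial_j\bar N=\overline{\partial_jN}$. Then
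$h-\bar N\in A_\varphi$, and so
$\|N\|_\varphi^2\le\|h\|_\varphi^2\le\sum_j\|\partial_jN\|_\varphi^2$.
\end{proof}

\section{Signals on a Torus} \label{se:torus}

In this section $V$ and $F$ are arbitrary finite sets, and we assume that:
\begin{enumerate}
\item[(S1)] $\theta$ is a random element of $\T^V$, with distribution $\mu$;
\item[(S2)] for each $f\in F$, $Y_f=\sqrt{t_f}\,e^{i\psi_f\cdot\theta}+\zeta_f$, where
  $t_f\ge0$, $\psi_f\in\Z^V$, and the $\zeta_f$ are standard complex Gaussian variables,
  independent of each other and of $\theta$.
\end{enumerate}
For any $\alpha\in\Z^V$, let
\begin{equation}
J(\alpha):=\E\left|\E\big(e^{i\alpha\cdot\theta}\cond Y\big)\right|^2\in[0,1].
\label{eq:Jdef}
\end{equation}

\begin{proposition} \label{pr:main}
Suppose that (S1) and (S2) hold, and that $\xi\in\R^V$ is such that $\mu$ is invariant
under translation by $s\xi$ for every $s\in\R$. Then, for any $\alpha\in\Z^V$ with
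$\alpha\cdot\xi>0$,
\begin{equation}
J(\alpha)\le\sum_{f:\,\psi_f\cdot\xi\ne0}t_f\,
  J\big(\alpha-\operatorname{sgn}(\psi_f\cdot\xi)\,\psi_f\big). \label{eq:main}
\end{equation}
\end{proposition}

\begin{remark} \label{re:main}
\begin{enumerate}
\item[(i)] Inequality (\ref{eq:simon}) is the case $\alpha=\one_u-\one_v$, $\xi=\one_u$,
  where $\one_u$ is the indicator of $\{u\}$.
\item[(ii)] The symmetry must be continuous. If a single phase is uniform on $\{0,\pi\}$
  and is observed with signal-to-noise ratio $t$, then $J(1)=(2+o(1))t$ as $t\to0$.
\end{enumerate}
\end{remark}

\begin{proof}
Replacing $(\psi_f,Y_f)$ by $(-\psi_f,\bar Y_f)$ preserves (S2) and $J$. So we may assume
that $b_f:=\psi_f\cdot\xi\ge0$ for all $f$. Let $F_+:=\{f:b_f>0\}$, let $\gamma$ be the
standard Gaussian measure on $\C^F$, and, for $y\in\C^F$, let
\[
Z_\alpha(y):=\int e^{i\alpha\cdot\theta}
  \exp\sum_{f\in F}\Big(\sqrt{t_f}\big(y_fe^{-i\psi_f\cdot\theta}
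  +\bar y_fe^{i\psi_f\cdot\theta}\big)-t_f\Big)\,\mu(d\theta).
\]
These functions are smooth, $Z_0>0$ and $|Z_\alpha|\le Z_0$. The distribution of $Y$ has
density $Z_0$ with respect to $\gamma$ and, by Bayes' formula, the conditional mean in
(\ref{eq:Jdef}) is $Z_\alpha(Y)/Z_0(Y)$. So
\begin{equation}
J(\alpha)=\int\frac{|Z_\alpha|^2}{Z_0}\,d\gamma. \label{eq:Jnorm}
\end{equation}
Differentiating under the integral sign, we obtain
\begin{equation}
\partial_fZ_\alpha=\sqrt{t_f}\,Z_{\alpha-\psi_f}. \label{eq:deriv}
\end{equation}
Let $(R_sy)_f:=e^{ib_fs}y_f$. The substitution $\theta\mapsto\theta+s\xi$ preserves
$\mu$, and shows that
\begin{equation}
Z_\alpha\circ R_s=e^{is\alpha\cdot\xi}Z_\alpha\quad\text{and}\quad Z_0\circ R_s=Z_0.
\label{eq:equiv}
\end{equation}
If $F_+$ is empty then (\ref{eq:equiv}) forces $Z_\alpha=0$, and there is nothing more to
prove.

Otherwise, fix the coordinates $(y_f,\,f\notin F_+)$, and regard $N:=Z_\alpha$ and
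\[
\varphi:=\sum_{f\in F_+}|y_f|^2+\log Z_0
\]
as functions on $\C^{F_+}$. The function $Z_0$ is a positive mixture of exponentials of
real affine functions, and so $\log Z_0$ is convex by H\"older's inequality. In
particular it is plurisubharmonic, and (\ref{eq:levi}) holds. Furthermore
$|N|^2/Z_0\le Z_0$, which grows at most exponentially, and so $N\in L^2_\varphi$. In view
of (\ref{eq:equiv}), Lemma \ref{le:poin} applies. Together with (\ref{eq:deriv}) it gives
\[
\|Z_\alpha\|_\varphi^2\le\sum_{f\in F_+}t_f\,\|Z_{\alpha-\psi_f}\|_\varphi^2.
\]
We integrate this over the fixed coordinates with respect to Gaussian measure, and use
(\ref{eq:Jnorm}), to obtain (\ref{eq:main}).
\end{proof}

\subsection{Other Noise Laws} \label{se:other}

Channels can be compared through their $\chi^2$-divergences at all input distributions
\cite{mapo,powu}. The next lemma uses this idea to compare additive noise on the circle
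with Gaussian noise, with no loss to first order when the observations are weak. Densities
on $\T$ are taken with respect to the uniform probability measure, and $\hat k_j$ denotes
the $j$'th Fourier coefficient of $k$.

\begin{lemma} \label{le:comp}
Consider a family of observations that are conditionally independent given $\theta$, one
of which is $Y'=\psi\cdot\theta+\omega\in\T$. Suppose that $\omega$ is independent of
$\theta$ and has a density $k$ such that, for some $a,r\ge0$,
\[
k\ge e^{-a}\quad\text{and}\quad|\hat k_j|\le r^{|j|}/|j|!\ \text{ for all }j\ne0.
\]
If $t\ge r^2\exp(a+4\sqrt t)$, then replacing $Y'$ by the observation
$Y''=\sqrt t\,e^{i\psi\cdot\theta}+\zeta$ of (S2) does not decrease $J(\alpha)$ for any
$\alpha$.
\end{lemma}

\begin{proof}
We condition throughout on the other observations. Let
$X:=e^{i\alpha\cdot\theta}-\E e^{i\alpha\cdot\theta}$ and
$\nu_j:=\E(Xe^{-ij\psi\cdot\theta})$, so that $\nu_0=0$. We must show that
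$\Delta':=\E|\E(X\cond Y')|^2$ is at most $\Delta'':=\E|\E(X\cond Y'')|^2$. The density
of $Y'$ is at least $e^{-a}$, and its product with $\E(X\cond Y'=\,\cdot\,)$ has Fourier
coefficients $\hat k_j\nu_j$. By Parseval's identity,
\begin{equation}
\Delta'\le e^a\sum_{j\ne0}\frac{r^{2|j|}}{(|j|!)^2}|\nu_j|^2. \label{eq:dprime}
\end{equation}

Let $(b_j,\,j\ne0)$ be a finitely supported complex sequence, with $\ell^2$ norm $\|b\|$,
and let $g(y):=\sum_{j\ge1}(b_jy^j+b_{-j}\bar y^j)/j!$. For any $z\in\C$ with
$|z|=\sqrt t$,
\[
g(z+\zeta)=g(z)+\sum_{l\ge1}\frac{c_l\zeta^l+c_{-l}\bar\zeta^l}{l!},\qquad
c_l:=\sum_{n\ge0}\frac{b_{l+n}z^n}{n!},\quad
c_{-l}:=\sum_{n\ge0}\frac{b_{-l-n}\bar z^n}{n!}.
\]
The triangle inequality gives $\|c\|\le e^{\sqrt t}\|b\|$ and
$|g(z)|\le\sqrt2(e^{\sqrt t}-1)\|b\|$. The variables $1,\zeta^l,\bar\zeta^l$ ($l\ge1$) are
orthogonal and $\E|\zeta|^{2l}=l!$. So $\E g(z+\zeta)=g(z)$, and
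\[
\E|g(Y'')|^2\le\big(e^{2\sqrt t}+2(e^{\sqrt t}-1)^2\big)\|b\|^2\le e^{4\sqrt t}\|b\|^2.
\]
The Cauchy-Schwarz inequality now shows that
\[
\bigg|\sum_{j\ne0}\bar b_j\frac{t^{|j|/2}}{|j|!}\nu_j\bigg|^2
 =\big|\E X\bar g(Y'')\big|^2\le\Delta''e^{4\sqrt t}\|b\|^2.
\]
Since $b$ is arbitrary,
$\Delta''\ge e^{-4\sqrt t}\sum_{j\ne0}t^{|j|}|\nu_j|^2/(|j|!)^2$. By the hypothesis on
$t$, this dominates the right-hand side of (\ref{eq:dprime}) term by term.
\end{proof}

\section{Subadditivity on Graphs} \label{se:graph}

We return to the model (\ref{eq:obs}). The {\em weight} of a walk $(x_0,\ldots,x_n)$ is
the product of the $t_{x_{l-1}x_l}$ over its steps. For $W\subset V$, let $G_W(x)$ be the
total weight of the walks that start at $x$ and end on their first visit to $W$. (In
particular, $G_W=1$ on $W$.) Let $J_W(\alpha)$ be defined as in (\ref{eq:Jdef}), but with
conditioning on $(Y,\theta_W)$.

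The distribution of $Y$ given $\theta$ is unchanged by a common rotation of the phases.
So any one phase is independent of the collection comprising $Y$ and all the phase
differences. In particular $J(u,v)=J_{\{v\}}(\one_u)$. For $u\notin W$, let $\pi_u$ be
the density of $\theta_u$ given $(Y,\theta_W)$. The conditional $\chi^2$ and Shannon
informations are then
\[
I_2(\theta_u;\theta_W\cond Y)=\E\int(\pi_u-1)^2\quad\text{and}\quad
I(\theta_u;\theta_W\cond Y)=\E\int\pi_u\log\pi_u.
\]

\begin{proposition} \label{pr:walk}
For any finite graph, any $W\subset V$ and any $u\notin W$:
\begin{enumerate}
\item[(i)] $J_W(j\one_u)\le G_W(u)^j$ for all $j\ge1$;
\item[(ii)] if $G_W(u)<1$ then
\[
I_2(\theta_u;\theta_W\cond Y)\le\frac{2G_W(u)}{1-G_W(u)}\quad\text{and}\quad
I(\theta_u;\theta_W\cond Y)\le\log\frac{1+G_W(u)}{1-G_W(u)};
\]
\item[(iii)] if the spectral radius $\rho$ of $T$ is less than one then, for all
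$x,v\in V$,
\begin{equation}
J(x,v)\le(I-T)^{-1}_{xv},\quad\text{and so}\quad
\sum_{x,v}J(x,v)\le\frac{|V|}{1-\rho}. \label{eq:green}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The distribution of $\theta$ given $\theta_W$ is invariant under translation in any
direction $\xi$ that vanishes on $W$. For such $\xi$, Proposition \ref{pr:main} can be
applied conditionally and then averaged, and so it holds for $J_W$.

In part (i) we may assume that $G_W(u)<\infty$. Let $C$ be the set of vertices that can
be reached from $u$ by a walk of positive weight avoiding $W$. If $t_{xw}=0$ for all
$x\in C$ and $w\in W$, then (\ref{eq:main}) with $\xi=\one_C$ shows that
$J_W(j\one_u)=0$. Otherwise $c:=\min_CG_W>0$. Let $h(x):=J_W(\one_x+(j-1)\one_u)$.
Applying (\ref{eq:main}) with $\xi=\one_x$, we obtain
\[
h(x)\le\sum_yt_{xy}h(y)\quad\text{for }x\notin W.
\]
If $x\in W$ then $e^{i\theta_x}$ is known and has modulus one, and so
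$h(x)=J_W((j-1)\one_u)$. Since $h\le1$, iterating $n$ times gives
\[
h(u)\le G_W(u)\,J_W((j-1)\one_u)+e_n,
\]
where $e_n$ is the total weight of the walks of length $n$ from $u$ that avoid $W$. Now
$ce_n$ is at most the contribution to $G_W(u)$ of the walks of length greater than $n$,
and so $e_n\to0$. Part (i) follows by induction on $j$, since $J_W(0)=1$.

Parseval's identity gives $I_2(\theta_u;\theta_W\cond Y)=2\sum_{j\ge1}J_W(j\one_u)$, and
Jensen's inequality gives $I\le\log(1+I_2)$. This proves part (ii). Finally,
$G_{\{v\}}(x)\le\sum_{n\ge0}(T^n)_{xv}$, and the symmetric matrix $(I-T)^{-1}$ has norm
at most $(1-\rho)^{-1}$. This proves part (iii).
\end{proof}

\begin{remark} \label{re:weak}
Part (iii) rules out weak recovery on any sequence of graphs of growing size for which
$\rho$ is bounded below one. Let $x:=(e^{i\theta_u},\,u\in V)$ and $M:=\E(xx^*\cond Y)$.
The mean square of the Frobenius norm of $M$ is $\sum_{u,v}J(u,v)$. So any estimator
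$\hat x(Y)$ with $|\hat x|^2=|V|$ satisfies
\[
|V|^{-2}\,\E|x^*\hat x|^2=|V|^{-2}\,\E(\hat x^*M\hat x)\le\big(|V|(1-\rho)\big)^{-1/2}.
\]
\end{remark}

\subsection{Mutual Information} \label{se:mutinf}

The observations can be regarded as arriving gradually. Let $Y^s$ be the observation
(\ref{eq:obs}) with $T$ replaced by $sT$, and let $J_s$ be the associated quantity
(\ref{eq:Juv}). According to the information-estimation identity of Duncan \cite{dunc}
and of Guo, Shamai and Verd\'u \cite{gsv}, if a square-integrable vector $X$ is observed
as $\sqrt sX+\zeta$ in standard complex Gaussian noise, then the derivative in $s$ of the
mutual information is the minimum mean-square error for $X$. In the present case
\begin{equation}
\frac{d}{ds}I(\theta;Y^s)=\frac12\sum_{u,v}t_{uv}\big(1-J_s(u,v)\big). \label{eq:immse}
\end{equation}

\begin{proposition} \label{pr:det}
Let $P_Y$ be the distribution of $Y$, and $\gamma$ that of the noise alone. If $\rho<1$,
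then the Kullback-Leibler divergence between them satisfies
\begin{equation}
D(P_Y\cond\gamma)=\frac12\sum_{u,v}t_{uv}-I(\theta;Y)\le-\frac12\log\det(I-T).
\label{eq:det}
\end{equation}
\end{proposition}

\begin{proof}
The distribution of $Y$ given $\theta$ has divergence $\frac12\sum_{u,v}t_{uv}$ from
$\gamma$, whatever the value of $\theta$. The equality follows from the chain rule. By
(\ref{eq:immse}) and (\ref{eq:green}),
\[
D(P_Y\cond\gamma)=\frac12\int_0^1\sum_{u,v}t_{uv}J_s(u,v)\,ds
 \le\frac12\int_0^1\operatorname{tr}\big(T(I-sT)^{-1}\big)\,ds,
\]
and the last integrand is the derivative of $-\log\det(I-sT)$.
\end{proof}

\subsection{Sharpness} \label{se:sharp}

The next result shows that (\ref{eq:green}) gives the true value of $J$ when the edges are
weak, irrespective of the geometry of the graph. The estimator used is a sum over paths,
as in \cite{ammss}.

\begin{proposition} \label{pr:sharp}
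Suppose that $t_{xy}\le\delta\le1$ and $\sum_yt_{xy}\le\lambda$ for all $x,y$. Then, for
any $L\ge1$ and any $u$,
\begin{equation}
\sum_vJ(u,v)\ge\sum_{n=0}^L\sum_v(T^n)_{uv}-C\delta, \label{eq:lower}
\end{equation}
where $C$ depends only on $L$ and $\lambda$. Consequently, along any sequence of graphs
with $\lambda$ fixed and $\delta\to0$:
\begin{enumerate}
\item[(i)] if $\lambda<1$ then $\max_u\sum_v\big|(I-T)^{-1}_{uv}-J(u,v)\big|\to0$;
\item[(ii)] if all row sums of $T$ are at least one then $\min_u\sum_vJ(u,v)\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants implied by $O(\cdot)$ depend only on $L$ and $\lambda$. Let $\mathcal P_v$ be
the set of self-avoiding walks from $u$ to $v$ of length at most $L$, and let $S_v$ be its
total weight. A walk of length at most $L$ that is not self-avoiding has a step to one of
at most $L$ earlier vertices. The total weight of such walks from $u$ is therefore
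$O(\delta)$, and it suffices to prove that $\sum_vJ(u,v)\ge\sum_vS_v-O(\delta)$.

Let $H_v:=\sum_{P\in\mathcal P_v}\prod_{xy\in P}\sqrt{t_{xy}}\,Y_{xy}$. We can write
$\sqrt{t_{xy}}\,Y_{xy}=e^{i(\theta_x-\theta_y)}X_{xy}$, where the $X_{xy}$ of different
edges are independent, $X_{yx}=\bar X_{xy}$, and
\[
\E X_{xy}=t_{xy},\qquad\E X_{xy}^2=t_{xy}^2,\qquad\E|X_{xy}|^2=t_{xy}(1+t_{xy}).
\]
So $\E(H_ve^{-i(\theta_u-\theta_v)})=S_v$. Since the conditional mean minimises the
mean-square error,
\[
J(u,v)\ge2S_v-\E|H_v|^2.
\]
We expand $\E|H_v|^2$ as a sum over pairs $P,P'\in\mathcal P_v$. The pairs with $P=P'$
contribute at most $(1+\delta)^LS_v$. The term of a pair with $P\ne P'$ is at most $2^L$
times the product of the $t_{xy}$ over the edges of the graph $P\cup P'$. This graph is
connected, has at most $2L$ edges, and contains a cycle.

The number of possible patterns of coincidence between the vertices of $P$ and $P'$ is
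bounded in terms of $L$. For each pattern choose a spanning tree rooted at $u$. Bound the
weight of one edge outside the tree by $\delta$, and those of any other such edges by
one. Summing over the positions of the vertices, including $v$, from the leaves inwards,
then gives at most $\delta\max(1,\lambda)^{2L}$. So
$\sum_v\E|H_v|^2\le\sum_vS_v+O(\delta)$, which proves (\ref{eq:lower}).

Parts (i) and (ii) follow on letting $\delta\to0$ and then $L\to\infty$. In part (i) we
also use the fact that the differences are non-negative, by (\ref{eq:green}).
\end{proof}

\section{Examples} \label{se:examples}

\subsection{The Complete Graph} \label{se:complete}

Here $|V|=n$ and $t_{uv}=\lambda/(n-1)$ for all $u\ne v$. If $\lambda<1$, then
(\ref{eq:green}) and (\ref{eq:det}) give, for every $n\ge2$ and all $u\ne v$,
\[
J(u,v)\le\frac{\lambda}{(1-\lambda)(n-1)}
\]
and
\[
D(P_Y\cond\gamma)\le-\frac12\log(1-\lambda)
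 -\frac{n-1}2\log\Big(1+\frac\lambda{n-1}\Big).
\]
By Proposition \ref{pr:sharp} and (\ref{eq:immse}), both bounds are asymptotically exact
as $n\to\infty$. In particular, neither weak recovery nor consistent detection is possible
for $\lambda<1$. This is the threshold of \cite{pwbm}, obtained here from an inequality
that does not refer to the structure of the graph.

\subsection{The Lattice $\Z^d$} \label{se:lattice}

Let the graph be the box $\{-n,\ldots,n\}^d$ with nearest-neighbour edges, let $W$ be its
boundary $\{x:\max_l|x_l|=n\}$, and let $J_n:=J_W(\one_0)$. We consider two kinds of
observation. In the {\em Gaussian model}, (\ref{eq:obs}) holds with $t_{uv}=t$ on every
edge. In the {\em von Mises model}, one observes $\theta_u-\theta_v+\omega_{uv}$, where
the $\omega_{uv}$ of different edges are independent, with density proportional to
$\exp(\beta\cos\omega)$. The posterior distribution in the latter is the random phase XY
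model on the Nishimori line. Long-range order at low noise, for $d\ge3$, is established
in \cite{ammss,gasp}. We now locate the threshold in high dimensions.

\begin{proposition} \label{pr:lattice}
\begin{enumerate}
\item[(i)] For all $d$ and $n$, $J_n\le(2dt)^n$ in the Gaussian model. If
  $\beta\le1/5$, then $J_n\le(d\beta^2e^{6\beta}/2)^n$ in the von Mises model.
\item[(ii)] For any $\eta>0$ there are $d_0<\infty$ and $c>0$ with the following property.
  If $d\ge d_0$, and $2dt\ge1+\eta$ (respectively, $d\beta^2/2\ge1+\eta$), then
  $J_n\ge c$ for all $n$.
\end{enumerate}
\end{proposition}

The thresholds for exponential decay and for long-range order are thus both
$(1+o(1))/(2d)$ in $t$, and both $(1+o(1))\sqrt{2/d}$ in $\beta$. The percolation bound of
\cite{powu} reaches only $t=(1+o(1))/(4d)$.

Part (ii) uses the second moment method on random paths \cite{codu,bpp,ammss}. Oriented
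paths have only $d$ choices at each step, which would cost a factor of two. As in the
work of Kesten \cite{kest} on percolation in high dimensions, we therefore reserve a small
proportion of the coordinates for oriented steps.

\begin{lemma} \label{le:paths}
For any $\epsilon\in(0,1/4)$ there are $d_0,A<\infty$ such that, for $d\ge d_0$, there is
a random infinite self-avoiding path from the origin of $\Z^d$ with the following
property. If $K$ is the number of edges common to two independent copies of the path,
then $\E b^K\le A$ for all $1\le b\le2d(1-2\epsilon)$.
\end{lemma}

\begin{proof}
Choose $L$ such that $2(1-\epsilon)^L/\epsilon\le1/4$. Call $m:=\lceil\epsilon d\rceil$ of
the coordinates {\em vertical}, and the others {\em horizontal}. The path is made up of
independent blocks. Each block begins with $L$ horizontal steps, each chosen uniformly
from the signed coordinate directions whose coordinates have not yet been used in the
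block. It ends with one step in a uniformly chosen positive vertical direction. The path
is self-avoiding. Each horizontal step has at least $D:=2(d-m-L)$ choices, and
$b/D\le1-\epsilon$ if $d$ is large.

The sum of the vertical coordinates counts the completed blocks. So two copies can share
edges only in blocks having the same index, and only if their vertical coordinates agree
at the start of those blocks. Consider two such blocks, with horizontal parts $P$ and
$P'$, and let $k$ be the number of edges common to $P$ and $P'$. Given $P$ and the
earlier steps of $P'$, a step of $P'$ lies on $P$ with probability at most $2/D$. So
\begin{equation}
\E b^k\le(1+2b/D)^L\le3^L. \label{eq:block1}
\end{equation}

Suppose that $P$ and $P'$ end at the same vertex. If every edge of $P'$ lies on $P$ then
$P'=P$, an event of probability at most $D^{-L}$. Otherwise, the last step of $P'$ that
does not lie on $P$ ends at one of the $L+1$ vertices of $P$. There are $L$ possibilities
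for the index of this step, and so
\begin{equation}
\E\big(b^k;\,P\text{ and }P'\text{ end together}\big)
 \le\kappa:=(1-\epsilon)^L+L(L+1)3^L/D. \label{eq:block2}
\end{equation}

Let $r_m$ be the probability that the vertical coordinates of the two copies ever agree
again after they have been separated by a pair of different steps. Let $p_n$ be the
largest atom of the distribution of the vertical position after $n$ blocks. Then
$(1-1/m)r_m\le\sum_{n\ge2}p_n$. The sequence $p_n$ is non-increasing, $p_2=2/m^2$ and, by
Stirling's formula,
\[
p_{lm}=\frac{(lm)!}{(l!)^mm^{lm}}\le e\sqrt{lm}\,(2\pi l)^{-m/2}.
\]
So $\sum_{n\ge2}p_n\le2/m+m\sum_{l\ge1}p_{lm}$, and $r_m\to0$ as $m\to\infty$.

Let $a_n$ be the supremum, over pairs of starting points having the same vertical
coordinates, of the mean of $b$ raised to the number of edges shared in the first $n$
blocks. This is finite and non-decreasing in $n$, and $a_0=1$. There are three
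possibilities for the first vertical steps: they are the same edge, they are different
edges with the same direction, or they have different directions. Using
(\ref{eq:block2}) for the first and (\ref{eq:block1}) for the others, we obtain
\[
a_{n+1}\le\frac{\kappa b}{m}\,a_n+\frac{3^L}{m}\,a_n+3^L(1+r_ma_n).
\]
Since $b/m\le2/\epsilon$, the total coefficient of $a_n$ is at most $1/2$ for large $d$.
So $a_n\le A:=2\cdot3^L$ for all $n$, and the lemma follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lattice}]
In the Gaussian model $G_W(0)=\E(2dt)^\tau$, where $\tau\ge n$ is the time at which simple
random walk reaches $W$. The first bound in part (i) follows from Proposition
\ref{pr:walk} if $2dt\le1$, and is trivial otherwise.

The von Mises density is at least $e^{-2\beta}$. Its Fourier coefficients are
$\hat k_j=\mathcal I_{|j|}(\beta)/\mathcal I_0(\beta)$, where
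\[
\mathcal I_j(\beta)=\sum_{l\ge0}\frac{(\beta/2)^{2l+j}}{l!\,(l+j)!}
 \le\frac{(\beta/2)^j}{j!}\,\mathcal I_0(\beta).
\]
Let $t:=\beta^2e^{6\beta}/4$. If $\beta\le1/5$ then $\sqrt t\le\beta$, and so the
hypotheses of Lemma \ref{le:comp} hold with $a=2\beta$ and $r=\beta/2$. Conditioning on
$\theta_W$ and replacing the observations one at a time, we obtain the second bound from
the first.

For part (ii), let $U_{xy}:=Y_{xy}/\sqrt t$ in the Gaussian model, and
$U_{xy}:=e^{i(\theta_x-\theta_y+\omega_{xy})}/\hat k_1$ in the von Mises model. In both
cases $U_{xy}=e^{i(\theta_x-\theta_y)}X_{xy}$, where the $X_{xy}$ of different edges are
independent, $X_{yx}=\bar X_{xy}$ and $\E X_{xy}=1$. The second moment
$b:=\E|X_{xy}|^2$ is $1+1/t$ or $\hat k_1^{-2}$, respectively. The coefficient
$\hat k_1$ is increasing in $\beta$, and $\hat k_1\sim\beta/2$ as $\beta\to0$. So there is
an $\epsilon>0$, depending only on $\eta$, such that $1\le b\le2d(1-2\epsilon)$ for all
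large $d$.

Let $P$ be the path of Lemma \ref{le:paths}, stopped at the first vertex $w$ that it
visits in $W$. Let $H$ be the average over $P$ of
\[
e^{i\theta_w}\prod_{xy\in P}U_{xy}=e^{i\theta_0}\prod_{xy\in P}X_{xy}.
\]
Then $H$ is a function of the observations and $\theta_W$, and $\E(He^{-i\theta_0})=1$.
In the expansion of $\E|H|^2$ over pairs of paths, an edge used by only one path
contributes a factor of one, and a shared edge contributes a factor of modulus at most
$b$. So $\E|H|^2\le A$, and the Cauchy-Schwarz inequality gives $J_n\ge1/A$.
\end{proof}

\subsection{A Lattice Gauge Field} \label{se:gauge}

Proposition \ref{pr:main} is not restricted to pairwise observations. Let $V$ be the set
of edges of a box in $\Z^d$, each with a fixed orientation, and let $\theta$ be uniform on
$\T^V$. Let the $\psi_f$ be the boundaries of the plaquettes, all observed with
signal-to-noise ratio $t$. For a closed loop $\alpha\in\Z^V$, let $\operatorname{area}(\alpha)$ be
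the least number of oriented plaquettes whose boundaries sum to $\alpha$.

If $\alpha_e\ne0$, we can take $\xi=\operatorname{sgn}(\alpha_e)\one_e$ in
(\ref{eq:main}). There are then at most $2(d-1)$ terms on the right-hand side, and the
area of each is at least $\operatorname{area}(\alpha)-1$. Iterating, we obtain the area
law
\[
J(\alpha)\le\big(2(d-1)t\big)^{\operatorname{area}(\alpha)}.
\]

\section{Concluding Remarks} \label{se:concl}

For uniformly distributed phases observed in Gaussian noise, information is dominated on
every graph by the Green's function of the matrix of signal-to-noise ratios. A bound that
replaces one edge at a time by an erasure channel must allow for the least favourable
distribution that the other edges might induce on its input. The argument of section
\ref{se:torus} treats all the edges at a vertex together, and so retains the rotational
symmetry of the phase at that vertex. This is where the factor of two is recovered.

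The sum in Proposition \ref{pr:walk} is over all walks, with weights $t_{uv}$. For binary
labels and symmetric channels one can use self-avoiding walks, weighted by the
$\chi^2$-informations of the edges \cite{ab1,ab2}. Proposition \ref{pr:sharp} shows that
the distinction disappears for weak edges. We have not proved the self-avoiding form for
phases. It would identify the exact reconstruction threshold on trees of every degree.

Representation (\ref{eq:Jnorm}), and the convexity of $\log Z_0$, are available for
Gaussian observations on any compact group. The step that is special to the circle is the
orthogonality in Lemma \ref{le:poin}. For a finite cyclic group, the rotation acts on
some holomorphic monomials in the same way as on $\bar N$. For a non-abelian group,
differentiation produces further representations at the vertex being treated. Some
restriction is unavoidable, since there are finite groups for which the statistical
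threshold lies strictly below the spectral threshold, even on the complete graph
\cite{pwbm}. It would be of interest to know whether the analogue of (\ref{eq:simon})
holds for the unit quaternions.

\end{document}
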